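\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ltwo}{\mathbf{L}^2}
\newcommand{\sob}{\mathbf{W}^{2,2}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\iprod}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Concentration for rank-based models]{A short proof of concentration for additive functionals of rank-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the concentration theorem of Ichiba, Pal and Shkolnikov for time averages of the spacings between Brownian particles with rank-dependent drifts. It uses no reflecting Brownian motion, no theory of Dirichlet forms and no transportation inequality. The theorem is false as originally printed, so we prove a corrected version and show by examples that each correction is needed. The corrected constants are optimal for two particles. For many particles the rate is almost four times the one that the original argument yields.
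\end{abstract}

\maketitle

\section{Introduction}

In a rank-based model, particles diffuse on the line and each is pushed according to its current place in the order. Fix $n\ge2$ and real numbers $\delta_1,\dots,\delta_n$, and write $x_{(1)}\le\dots\le x_{(n)}$ for the ordered coordinates of $x\in\rr^n$. With independent standard Brownian motions $W_1,\dots,W_n$, the model with unit volatilities is
\begin{equation}\label{sde}
dX_i(t)=\sum_{j=1}^n\delta_j\,1_{\{X_i(t)=X_{(j)}(t)\}}\,dt+dW_i(t),\qquad i=1,\dots,n.
\end{equation}
The drift is bounded, so Girsanov's theorem gives a weak solution which is unique in law and Markov. We study the time averages
\[
\overline u_t:=\frac1t\int_0^t u(Y(s))\,ds,\qquad Y_k:=X_{(k+1)}-X_{(k)},\quad 1\le k\le n-1,
\]
of a bounded function $u$ of the spacings. When the $X_i$ are logarithmic capitalizations of companies, examples include the moving averages of the ranked market weights.

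The equilibrium of the spacings was identified by Pal and Pitman \cite{PP}. For rates of convergence see Jourdain and Malrieu \cite{JM} and Banerjee and Budhiraja \cite{BB}. An explicit tail bound for $\overline u_t$ is the main result, Theorem 1, of Ichiba, Pal and Shkolnikov \cite{IPS}. It rests on work for general Markov processes by Wu \cite{Wu} and Guillin et al.~\cite{GLWY}. In that general setting the Bernstein-type bound is due to Lezaud \cite{Le}, with a much shorter proof by Gao, Guillin and Wu \cite{GGW}. Huang and Li \cite{HL} and Zhu \cite{Zhu} weaken the hypotheses at the cost of numerical constants.

In this paper we prove the tail bound directly from \eqref{sde}.

\subsection{A brief comparison with the known proof}
The proof in \cite{IPS} ranks the particles and adds an auxiliary reflecting coordinate, which produces a reflecting Brownian motion in a wedge. The invariant law of this process is taken, through \cite{PP}, from the theory of reflection in polyhedra, and its Dirichlet form is identified by a further citation. A Poincar\'e inequality is then fed into \cite[Theorem 3.1]{GLWY}, which passes through a transportation-information inequality and Wu's bound in terms of the Donsker--Varadhan rate function. Using \cite{GGW} shortens this last stage, but keeps Wu's bound and all the earlier stages.

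We do not rank the process. The centered particles form a Brownian motion with bounded drift on a vector space, and there the generator is found by a Neumann series. No boundary or local time appears, and we need neither invariance, reversibility nor ergodicity. The tail bound comes from differentiating one $\ltwo$ norm for one explicit potential, with no rate function or Legendre transform.

The passage from a Poincar\'e inequality to a tail bound through a Feynman--Kac semigroup is an idea we keep from \cite{Wu,GLWY}. The two elementary inequalities \eqref{range} and \eqref{variance} below come from \cite[Section 3]{GLWY} and \cite[Section 2.1]{GGW}. The centered system and its representation by independent exponential variables appear in \cite{PP,JM}, and \cite[Section 4.2]{IPS} uses that system for a different estimate. All that we take from these papers is proved below. What we add is the direct route, the sharper constant in Lemma \ref{poincare}, and the correction of the statement.

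\subsection{Main results}
Let $\overline\delta$ be the average of the $\delta_i$. Throughout we assume
\begin{equation}\label{stable}
\alpha_k:=2\sum_{i=1}^k(\delta_i-\overline\delta)>0,\qquad 1\le k\le n-1.
\end{equation}
Let $\nu$ be the product of the exponential laws with rates $\alpha_1,\dots,\alpha_{n-1}$, and put
\[
\alpha:=\min_k\alpha_k,\quad \lambda_n:=\frac1{2-2\cos\frac\pi n},\quad
\beta:=\frac{4\lambda_n}{\alpha^2},\quad
\beta_*:=\frac2{\alpha^2}\Big(\sqrt{\lambda_n}+\frac{\sqrt n}2\Big)^2 .
\]
Write $\delta(u):=\sup u-\inf u$ and
\[
\Psi_\epsilon(\tau,\rho):=4\epsilon(\epsilon+\tau^2)\left(\sqrt{1+\frac{\rho^2}{2\epsilon(\epsilon+\tau^2)^2}}-1\right).
\]

\begin{thm}\label{main}
Assume \eqref{stable}. Let $Y(0)$ have a law $\kappa\ll\nu$ with $d\kappa/d\nu\in\ltwo(\nu)$, and let $u$ be bounded and measurable, with $\nu(u)=0$ and $\Var_\nu(u)=\sigma^2>0$. Then for all $t,z>0$,
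\begin{equation}\label{zbound}
P\Big(\overline u_t\ge\min\big(\delta(u)z,\;2\sigma z+\norm u_\infty z^2\big)\Big)\le\norm{\frac{d\kappa}{d\nu}}_2e^{-tz^2/\beta_*}.
\end{equation}
Consequently, for all $t,r,\epsilon>0$,
\begin{equation}\label{rbound}
P(\overline u_t\ge r)\le\norm{\frac{d\kappa}{d\nu}}_2\exp\left[-\frac t{\beta_*}\max\left(\frac{r^2}{\delta^2(u)},\;\frac14\Psi_\epsilon\Big(\frac\sigma{\norm u_\infty},\frac r{\norm u_\infty}\Big)\right)\right].
\end{equation}
\end{thm}

The case $\sigma=0$ is trivial, since then $\overline u_t=0$ almost surely. Under the same hypotheses, Theorem 1 of \cite{IPS} asserts
\begin{equation}\label{printed}
P(\overline u_t\ge r)\le\norm{\frac{d\kappa}{d\nu}}_2\exp\left[-\frac t{\beta}\max\left(\frac{r^2}{\delta^2(u)},\;\Psi_\epsilon\Big(\sigma,\frac r{\norm u_\infty}\Big)\right)\right].
\end{equation}
(We refer to the 2011 arXiv text and have not compared the journal version.) We do not prove \eqref{printed}, because it is false. The next result accounts for the three differences between \eqref{rbound} and \eqref{printed}. It is not used in the proof of Theorem \ref{main}.

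\begin{prop}\label{sharp}
Let $\kappa=\nu$, let $k$ be an index with $\alpha_k=\alpha$, and let $u$ range over the functions allowed in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] Whatever $n$ and the drifts, there is no $c>0$ such that, for all $u,t,r,\epsilon$,
\[
P(\overline u_t\ge r)\le\exp\big[-ct\,\Psi_\epsilon(\sigma,r/\norm u_\infty)\big].
\]
\item[(ii)] If $c>0$ and $P(\overline u_t\ge r)\le\exp[-ctr^2/\delta^2(u)]$ for all $u,t,r$, then
\[
\frac1c\ge\frac{8k(n-k)}{n\alpha^2}.
\]
The right side equals $\beta_*=2\beta$ for $n=2$. It also exceeds $\beta$ for $n=3$, and for $n=4$, $k=2$.
\item[(iii)] For $n=2$ and $\alpha=1$, the factor $1/4$ in \eqref{rbound} cannot be increased.
\end{enumerate}
\end{prop}

\begin{rmk}
The Poincar\'e inequality in \cite[Section 2.2]{IPS} drops the factor $1/2$ in the definition of the Dirichlet form, so the constant obtained there is really $2\beta$. Ours satisfies
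\[
\beta_*=\frac\beta2\Big(1+\sqrt n\,\sin\frac\pi{2n}\Big)^2 .
\]
Here $\sqrt n\sin\frac\pi{2n}$ equals $1$ for $n=2$ and is always at most $\pi/(2\sqrt n)$. Hence $\beta_*\le2\beta$ for all $n$, $\beta_*\le\beta$ for $n\ge15$, and $\beta_*/\beta\to1/2$. In particular, the bound given by the first term in \eqref{printed} holds as printed for $n\ge15$. We do not decide whether it does for $5\le n\le14$.
\end{rmk}

\subsection{Outline}
Section \ref{proof} proves two lemmas and deduces Theorem \ref{main}. Section \ref{examples} contains the examples behind Proposition \ref{sharp}.

\section{Concentration of additive functionals}\label{proof}

\subsection{The centered particle system}
Let $H=\{x\in\rr^n:\sum_ix_i=0\}$. Gradients, Laplacians, Lebesgue measure $dx$ and the Sobolev space $\sob$ all refer to $H$. Let $y(x)$ be the vector of spacings of $x$. A function on $H$ is \emph{symmetric} if it is invariant under permutations of the coordinates, that is, if it is a function of $y(x)$. We write $u$ also for $u\circ y$.

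Let $e_k$ be the projection onto $H$ of the indicator vector of $\{k+1,\dots,n\}$. The increasing rearrangement of $x\in H$ is $\sum_ky_k(x)e_k$, and
\begin{equation}\label{linear}
\abs{e_k}^2=\frac{k(n-k)}n\le\frac n4,\qquad \sum_{k=1}^{n-1}\iprod{e_k,x}^2\le\lambda_n\abs x^2\quad(x\in H).
\end{equation}
For the second bound, recall that the form $\sum_k(x_{k+1}-x_k)^2$ on $H$ has eigenvectors $(\cos\frac{j\pi(2i-1)}{2n})_{i\le n}$ and eigenvalues $2-2\cos\frac{j\pi}n$, $1\le j\le n-1$. Thus the map $y\mapsto\sum_ky_ke_k$ has norm $\sqrt{\lambda_n}$, and so does its adjoint.

Summation by parts shows that, on $H$,
\[
V(x):=\sum_k\alpha_ky_k(x)=-2\sum_j\delta_jx_{(j)}.
\]
This function is nonnegative and Lipschitz. Let $\mu$ be the probability measure proportional to $e^{-V}dx$. On each of the $n!$ chambers where the order of the coordinates is fixed, $y$ is a linear bijection onto the orthant, so $y$ carries $\mu$ to $\nu$.

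The projection $Z$ of $X$ onto $H$ satisfies $y(Z)=Y$ and
\[
dZ=b(Z)\,dt+dB,
\]
where $B$ is a standard Brownian motion in $H$. The drift $b$ is bounded, commutes with permutations, and equals $-\nabla V/2$ almost everywhere.

\begin{lemma}\label{poincare}
Every symmetric $w\in\sob$ satisfies $\Var_\mu(w)\le\frac{\beta_*}2\,\mu(\abs{\nabla w}^2)$.
\end{lemma}

\begin{proof}
If $\xi$ is exponential with rate one and $f$ is a bounded $C^1$ function with bounded derivative, then
\begin{equation}\label{identity}
\Var\big(f(\xi)-f'(\xi)\big)=\ev f'(\xi)^2 .
\end{equation}
Indeed, we may assume $f(0)=0$, and then integration by parts gives $\ev f=\ev f'$ and $\ev f^2=2\ev ff'$.

Since $\mu$ has a bounded density, it suffices to treat symmetric $w\in C_c^\infty(H)$. Take independent copies $\xi_1,\dots,\xi_{n-1}$ of $\xi$, and let $F$ and $G$ be the values of $w$ and $\nabla w$ at $\sum_k\xi_ke_k/\alpha_k$. By symmetry $\Var F=\Var_\mu(w)$ and $\ev\abs G^2=\mu(\abs{\nabla w}^2)$. Put $G_k=\partial F/\partial\xi_k=\iprod{e_k,G}/\alpha_k$. Let $\ev_k$ be conditional expectation given $\xi_1,\dots,\xi_k$, and let $D_k=\ev_k-\ev_{k-1}$. Then
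\begin{equation}\label{split}
F-\ev F=\sum_kD_k(F-G_k)+\sum_kD_kG_k,
\end{equation}
and each sum has orthogonal terms. Apply \eqref{identity} to $\ev_kF$ as a function of $\xi_k$; its derivative is $\ev_kG_k$. With Jensen's inequality and \eqref{linear} this gives
\[
\sum_k\ev\big(D_k(F-G_k)\big)^2=\sum_k\ev(\ev_kG_k)^2\le\sum_k\ev G_k^2\le\frac{\lambda_n}{\alpha^2}\,\ev\abs G^2 .
\]
For the other sum, $D_kG_k=\iprod{e_k,D_kG}/\alpha_k$, so
\[
\sum_k\ev(D_kG_k)^2\le\frac n{4\alpha^2}\sum_k\ev\abs{D_kG}^2\le\frac n{4\alpha^2}\,\ev\abs G^2 .
\]
The triangle inequality in \eqref{split} finishes the proof.
\end{proof}

\begin{rmk}
Identity \eqref{identity} is the exponential case of a variance formula found in Efron and Johnstone \cite{EJ}. The integration by parts is the one used by Bobkov and Ledoux \cite{BL}, and martingale differences are the usual way to tensorize a variance. The gain over $2\beta$ comes from estimating the two sums in \eqref{split} differently.
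\end{rmk}

For a bounded measurable symmetric function $q$ on $H$, define
\[
Q_tg(x):=\ev_x\Big[g(Z(t))\exp\int_0^tq(Z(s))\,ds\Big].
\]
We use three textbook facts about a strongly continuous semigroup with generator $A$ \cite[Chapter 1]{Pa}. The operator $A$ is closed; $\theta-A$ is injective for large $\theta$; and an orbit $w_t$ that starts in the domain of $A$ stays there, is $C^1$, and solves $\partial_tw_t=Aw_t$.

\begin{lemma}\label{energy}
If $g\in C_c^\infty(H)$ is symmetric, then $w_t=Q_tg$ is a symmetric element of $\sob$, and
\[
\frac d{dt}\,\mu(w_t^2)=2\mu(qw_t^2)-\mu(\abs{\nabla w_t}^2).
\]
\end{lemma}

\begin{proof}
Let $\gen=\frac12\Delta+b\cdot\nabla+q$, a bounded operator from $\sob$ to $\ltwo(dx)$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\abs{Q_tf(x)}^2\le e^{Ct}\,\ev f(x+B(t))^2$ with $C=\norm b_\infty^2+2\norm q_\infty$. Hence $(Q_t)$ is a semigroup on $\ltwo(dx)$ with $\norm{Q_t}\le e^{Ct/2}$. For $f\in C_c^\infty(H)$, It\^o's formula gives $Q_tf-f=\int_0^tQ_s\gen f\,ds$. By density, $(Q_t)$ is strongly continuous and its generator $A$ extends $\gen$.

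By the Fourier transform, $\theta-\frac12\Delta$ maps $\sob$ onto $\ltwo(dx)$ for $\theta>0$, and $(b\cdot\nabla+q)(\theta-\frac12\Delta)^{-1}$ has norm $O(\theta^{-1/2})$ as $\theta\to\infty$. So for large $\theta$ a Neumann series shows that $\theta-\gen$ is onto. Its extension $\theta-A$ is injective, whence $A=\gen$.

Thus $w_t\in\sob$ and $\partial_tw_t=\gen w_t$ in $\ltwo(dx)$, and therefore in $\ltwo(\mu)$. Since $\gen w=\frac12e^V\operatorname{div}(e^{-V}\nabla w)+qw$ and $e^{-V}$ is bounded and Lipschitz, integration by parts gives the formula. Symmetry of $w_t$ follows from uniqueness in law.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $M=\norm u_\infty$.

\medskip
\noindent\textbf{Step 1: Two bounds on $\mu(uw^2)$.}
Suppose $\mu(w^2)=1$. Let $m=\mu(w)$, and let $v=\sqrt{1-m^2}$ be the standard deviation of $w$. Put $u_0=(\sup u+\inf u)/2$. Since $\mu(u)=0$, the Cauchy--Schwarz inequality gives
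\begin{align}
\mu(uw^2)&=\mu\big((u-u_0)(w-1)(w+1)\big)\le\tfrac12\delta(u)\sqrt{(2-2m)(2+2m)}=\delta(u)v,\label{range}\\
\mu(uw^2)&=2m\,\mu\big(u(w-m)\big)+\mu\big(u(w-m)^2\big)\le2\sigma v+Mv^2.\label{variance}
\end{align}

\noindent\textbf{Step 2: Proof of \eqref{zbound}.}
Let $(c_1,c_2)$ be either $(\delta(u),0)$ or $(2\sigma,M)$, and set
\[
r=c_1z+c_2z^2,\qquad K=\frac{c_1}{2z}+c_2,\qquad q=\frac{u-r}{\beta_*K}.
\]
Because $v-z\le(v^2-z^2)/(2z)$, Step 1 gives $\mu((u-r)w^2)\le K(v^2-z^2)$. By homogeneity and Lemma \ref{poincare}, every symmetric $w\in\sob$ satisfies
\[
\mu(qw^2)\le\frac{\Var_\mu(w)-z^2\mu(w^2)}{\beta_*}\le\frac12\mu(\abs{\nabla w}^2)-\frac{z^2}{\beta_*}\mu(w^2).
\]
Lemma \ref{energy} now yields $\frac d{dt}\mu(w_t^2)\le-2z^2\mu(w_t^2)/\beta_*$. Integrating, and letting $g$ increase to $1$ through nonnegative radial cutoffs, we obtain $\norm{Q_t1}_{\ltwo(\mu)}\le e^{-tz^2/\beta_*}$. The function $Q_t1$ is symmetric, so we may regard it as a function of the spacings. Then
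\[
P(\overline u_t\ge r)\le\ev\exp\int_0^tq(Z(s))\,ds=\int Q_t1\,d\kappa\le\norm{\frac{d\kappa}{d\nu}}_2e^{-tz^2/\beta_*}.
\]
The two choices of $(c_1,c_2)$ together give \eqref{zbound}.

\medskip
\noindent\textbf{Step 3: Proof of \eqref{rbound}.}
The first term comes from $z=r/\delta(u)$. For the second, put $\tau=\sigma/M\le1$ and $\rho=r/M$. We may assume $\rho\le1$, as otherwise the probability is zero. Define $z\in(0,1]$ by $2\tau z+z^2=\rho$, and let $x=4z^2$. By the inequality of arithmetic and geometric means,
\[
(\epsilon+\tau^2)x+\frac{x^2}{8\epsilon}\ge4\tau^2z^2+4\sqrt2\,z^3\ge4\tau^2z^2+4\tau z^3+z^4=\rho^2 .
\]
The left side increases with $x\ge0$ and equals $\rho^2$ at $x=\Psi_\epsilon(\tau,\rho)$. Hence $z^2\ge\Psi_\epsilon(\tau,\rho)/4$, and \eqref{zbound} applies. \qed

\section{Necessity of the corrections}\label{examples}

\subsection{Proof of Proposition \ref{sharp}, parts (i) and (ii)}
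Fix $p,\eta\in(0,1)$ and let $u(y)=1_{\{y_k>\ell\}}-p$, where $e^{-\alpha\ell}=p$. We claim that for $0<r<p^{1-\eta}-p$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac1t\log P(\overline u_t\ge r)\ge-\eta^2J,\qquad J:=\frac{\alpha^2}{8\abs{e_k}^2}=\frac{n\alpha^2}{8k(n-k)}.
\end{equation}

Add $h=\eta\alpha e_k/(2\abs{e_k}^2)$ to the vector $(\delta_1,\dots,\delta_n)$, keep the initial law, and mark the new model with primes. Then $\alpha_j'=\alpha_j-2\iprod{h,e_j}$. Since $\iprod{e_i,e_j}=i(n-j)/n$ for $i\le j$, we have $0<\iprod{e_j,e_k}\le\abs{e_k}^2$ for all $j$. Thus $0<\alpha_j'<\alpha_j$ and $\alpha_k'=(1-\eta)\alpha$. It follows that $d\nu/d\nu'$ is bounded and $\nu'(u)=p^{1-\eta}-p>r$. Theorem \ref{main}, applied to $\nu'(u)-u$ in the new model, shows that $P'(\overline u_t\ge r)\to1$.

On paths up to time $t$, Girsanov's theorem gives $dP/dP'=\exp(-N_t-\abs h^2t/2)$, where $N$ is a $P'$-martingale with quadratic variation $\abs h^2t$. As $N_t/t\to0$ in $P'$-probability and $\abs h^2/2=\eta^2J$, the claim follows.

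For (i), take $p=1/2$ and $r=\eta/4<(2^\eta-1)/2$, so that $\rho:=r/\norm u_\infty=\eta/2$. Replacing $(u,r)$ by $(\theta u,\theta r)$ leaves the event and $\rho$ unchanged and multiplies $\sigma$ by $\theta$. Letting $\theta\downarrow0$, the supposed bound and \eqref{lower} give $c\,\Psi_\epsilon(0,\rho)\le4J\rho^2$. With $\epsilon=\rho^{2/3}$ this reads $c(\sqrt{3/2}-1)\rho^{4/3}\le J\rho^2$, which fails for small $\rho$.

For (ii), note that $\delta(u)=1$, so \eqref{lower} forces $c(p^{1-\eta}-p)^2\le\eta^2J$. Let $\eta\uparrow1$ and then $p\downarrow0$ to get $c\le J$. In the three cases listed, $\alpha^2/J$ equals $4$, $16/3$ and $8$, while $\alpha^2\beta$ equals $2$, $4$ and $4+2\sqrt2$. \qed

\subsection{Proof of Proposition \ref{sharp}, part (iii)}
Here $\beta_*=4$ and $Y=\abs S$, where $S=X_2-X_1$ solves $dS=-\operatorname{sgn}(S)\,dt+d(W_2-W_1)$. Take a nonzero $f\in C_c^\infty(0,\infty)$ and put $u=f'-f$. Then $\nu(u)=0$, and $\sigma^2=\nu(f'^2)$ by \eqref{identity}.

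It\^o's formula for the bounded smooth function $x\mapsto\int_0^{\abs x}f$ shows that $t\overline u_t$ differs by a bounded amount from a continuous martingale with quadratic variation $2\int_0^tf(Y(s))^2ds$. By Theorem \ref{main}, this variation divided by $t$ tends to $2\nu(f^2)$ in probability. By the martingale central limit theorem, $\sqrt t\,\overline u_t$ converges in law to a centered Gaussian variable $\Gamma$ of variance $2\nu(f^2)$.

Suppose \eqref{rbound} holds with $c$ in place of $1/4$. Take $r=a/\sqrt t$, and let $t\to\infty$ and then $\epsilon\downarrow0$. We get $P(\Gamma\ge a)\le\exp(-ca^2/(4\sigma^2))$ for all $a>0$. Letting $a\to\infty$ gives $c\le\nu(f'^2)/\nu(f^2)$. For $f(y)=e^{y/2}\chi(y/\ell)$, with a fixed nonzero $\chi\in C_c^\infty(0,1)$, this ratio equals $\int(\chi/2+\chi'/\ell)^2\big/\int\chi^2$. It tends to $1/4$ as $\ell\to\infty$. \qed

\end{document}
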